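# When does the weak link win? A necessary and sufficient condition for weak-winner phase synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In weak-winner phase synchronization a weak link locks while a stronger link, bridging the same frequency mismatch, keeps drifting. The effect was found numerically and attributed to anomalous phase synchronization. We determine exactly when it occurs at large coupling ratios in the phase model of a Stuart–Landau chain. If the outer oscillators have frequency and shear $(\omega_1,q_1)$ and the middle one has $(\omega_2,q_2)$, it occurs if and only if $q_1q_2>1$ and $(\omega_1-\omega_2)(q_1+q_2)>0$. The coupling at which it appears is given in closed form. Anomalous phase synchronization is neither necessary nor sufficient. For almost all shears, the same condition governs networks whose locked part is an arbitrary connected bipartite graph, also in the full amplitude equations at small coupling. Finally, the effect occurs at every coupling ratio when the shear is large, and at none when the shear vanishes.

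## I. Introduction

Whether interacting oscillators adopt a common rhythm is usually decided by a competition between coupling and detuning [1]. Of two links that bridge the same detuning, one therefore expects the stronger to lock first. Choudhary *et al.* [2] reported the opposite in simulations of three-oscillator chains and named it weak-winner phase synchronization.

They traced the effect to anomalous phase synchronization (APS), in which coupling initially widens the frequency gap of a pair [3]. APS occurs when natural frequency and shear (non-isochronicity) have positive covariance, and this was put forward as a sufficient condition for a weak winner. Necessary conditions were left open, as were networks of more than four oscillators.

Related work addresses different states. Partial locking has been studied for uniformly coupled populations [4,5]. In remote synchronization the ends of a Stuart–Landau chain lock to each other while the middle oscillator drifts [6,7]. Partial synchrony on uniformly weighted bipartite networks was analyzed recently in Ref. [8]. We use the classical solution of an isolated pair [3,9,10], the known fact that a locked pair can oscillate outside the interval of its natural frequencies [8,11], and standard averaging [12].

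Here we prove a necessary and sufficient condition for a weak winner at large coupling ratios. Its negative half covers all detunings, couplings and initial conditions. We then extend the condition to networks of any size. All results are analytical.

## II. Model and main results

*Limit cycle model.—* We use the Stuart–Landau network of Ref. [2],

$$\dot z_j=z_j\left[1+i(\omega_j+q_j)-(1+iq_j)|z_j|^2\right]+\sum_kD_{jk}(z_k-z_j),\tag{1}$$

with $D_{jk}=D_{kj}\ge0$. Put $r_j=|z_j|$, $\theta_j=\arg z_j-q_j\ln r_j$ and $\vartheta_{jk}=\arg z_k-\arg z_j$. Then

$$\dot r_j=r_j(1-r_j^2)+\sum_kD_{jk}(r_k\cos\vartheta_{jk}-r_j),$$

$$\dot\theta_j=\omega_j+\sum_kD_{jk}\Big[q_j+\frac{r_k}{r_j}(\sin\vartheta_{jk}-q_j\cos\vartheta_{jk})\Big].$$

Suppose $\bar D=\max_j\sum_kD_{jk}$ is small. Solutions that start with all $|r_j-1|\le1/2$ enter an invariant region $|r_j-1|\le C\bar D$. There

$$\dot\theta_j=\omega_j+\sum_kD_{jk}\big[\sin(\theta_k-\theta_j)+q_j\big(1-\cos(\theta_k-\theta_j)\big)\big]+e_j,\tag{2}$$

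with $|e_j|\le C\bar D\sum_kD_{jk}$. The *phase model* is Eq. (2) with $e_j=0$. Throughout, $C$ and $c$ denote positive constants that depend only on the shears and, in Sec. IV, on the graph and its relative weights.

*The chain.—* Oscillator 2 is linked to oscillators 1 and 3, with $\omega_3=\omega_1$ and $q_3=q_1$. Write

$$a=D_{12},\qquad b=D_{23}=\varepsilon a,\qquad \Delta=\omega_1-\omega_2,\qquad 0<\varepsilon<1 .$$

A link is *locked* if its phase difference stays bounded for $t\ge0$. It *drifts* if $\liminf_{t\to\infty}|\theta_j-\theta_k|/t>0$. A solution is a *weak winner* if link 2–3 is locked and link 1–2 drifts. Our criterion is

$$\boxed{\,q_1q_2>1\quad\text{and}\quad\Delta\,(q_1+q_2)>0.\,}\tag{W}$$

When it holds, we set

$$D_*=\frac{\Delta\,(q_1+q_2)}{2(1+q_2^2)},\qquad \Omega_*=\frac{|\Delta|\,(q_1q_2-1)}{1+q_2^2}.$$

Some statements require the shears to be *regular*. This is a nondegeneracy condition, defined after Eq. (10). It excludes at most a closed set of measure zero from the region $q_1q_2>1$ (Appendix B).

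**Theorem 1.** For every $(q_1,q_2)$ there is $\varepsilon_0>0$ such that the following holds in the phase model, for all $\Delta$ and all $\varepsilon\le\varepsilon_0$.

1. If (W) fails, no solution is a weak winner, whatever the value of $D_{12}$.
2. If (W) holds, there is a value of $D_{12}$ at which every solution is a weak winner. Weak winners occur only for $|D_{12}/D_*-1|\le C\varepsilon$, and their strong link drifts at the rate $\Omega_*(1+O(\varepsilon))$.
3. If (W) holds and the shears are regular, every solution is a weak winner on an interval of $D_{12}$ of length at least $c\varepsilon D_*$. There the phase differences converge to a single attracting periodic orbit, unless they start on a single repelling one.

The next result concerns arbitrary ratios.

**Theorem 2.** Fix any $\varepsilon\in(0,1)$ in the phase model.

1. If $q_1=q_2=0$, no solution is a weak winner.
2. If $q_1=q_2$ is large enough, then for some $\Delta/D_{12}$ the phase differences have an exponentially stable weak-winner orbit.

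Theorem 1 is proved in Sec. III and Appendix A. Theorem 2 is proved in Appendices C and D.

*Comparison with APS.—* An isolated drifting pair has squared beat frequency $\Delta^2+2a\Delta(q_1-q_2)-4a^2$. Thus APS means $\Delta(q_1-q_2)>0$. It involves the difference of the shears, whereas (W) involves their sum and product.

For $\Delta>0$, the shears $(2,3)$ give a weak winner without APS. The shears $(1,\tfrac12)$ give APS, but no weak winner at large ratios. Theorem 2 gives weak winners with zero covariance at every ratio.

The example in Ref. [2] has $\omega_1=1.2$, $\omega_2=0.949$ and $q_j=\kappa\omega_j$. Condition (W) holds for $\kappa=5$ and fails for $\kappa=-5$, in line with the simulations there. Exchanging the two frequencies reverses both verdicts but leaves the covariance unchanged.

## III. Mechanism: overshoot of the middle oscillator

Introduce the lags $\varphi_j=\omega_1t-\theta_j$, the differences $x=\varphi_2-\varphi_1$ and $y=\varphi_2-\varphi_3$, and the functions

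$$f(x)=\sin x+q_2(1-\cos x),\qquad g(x)=\sin x-q_1(1-\cos x).$$

The phase model of the chain becomes

$$\dot\varphi_1=ag(x),\qquad\dot\varphi_2=\Delta-af(x)-bf(y),\qquad\dot\varphi_3=bg(y).\tag{3}$$

The reflection $(\theta,\omega,q)\mapsto(-\theta,-\omega,-q)$ preserves the model, condition (W), $D_*$ and $\Omega_*$. We may therefore always assume that a drifting $x$ increases.

*The isolated pair.—* Set

$$S=q_1+q_2,\quad d=q_2-q_1,\quad R=\sqrt{4+d^2},\quad \alpha=\frac12+\frac{dS}{2R^2},\quad\sigma=\frac S{R^2}.$$

The key identity is

$$S^2-R^2=4(q_1q_2-1).$$

Let $\xi=x-x_*$, where $\cos x_*=-d/R$ and $\sin x_*=2/R$. Direct substitution gives

$$f=q_2+R(\alpha\cos\xi+\sigma\sin\xi),\qquad g=-q_1+R\big((1-\alpha)\cos\xi-\sigma\sin\xi\big).\tag{4}$$

For $b=0$ we obtain the Adler equation $\dot\xi=\Delta-ad-aR\cos\xi$. Its solutions drift upward exactly when

$$\frac\Delta a=d+R\,\frac{1+m^2}{2m}\quad\text{for some }m\in(0,1).\tag{5}$$

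The beat frequency is then $\Omega=aR(1-m^2)/(2m)$. The time averages are $\langle\cos\xi\rangle=m$ and $\langle\sin\xi\rangle=0$. Hence the mean lag rate $\nu=\langle\dot\varphi_2\rangle=\Omega+a\langle g\rangle$ equals

$$\nu=a\,\frac{R^2-2q_1Rm-dSm^2}{2Rm}=a\,\frac{(R-Sm)(R+dm)}{2Rm}.\tag{6}$$

Since $R+dm\ge R-|d|>0$, the rate $\nu$ vanishes only at $m=R/S$. This value lies in $(0,1)$ exactly when $S>R$. Inserting it in Eq. (5) gives $\Delta/a=2(1+q_2^2)/S$, that is, $a=D_*$ and $\Omega=\Omega_*$. At fixed $\Delta>0$, Eq. (5) gives $dm/da>0$, so the zero is simple:

$$\nu':=\frac{d\nu}{da}(D_*)<0 .$$

The mean frequency of oscillator 2 is $\omega_1-\nu$. Under (W), increasing the strong coupling carries this frequency past $\omega_1$ before the pair locks. At the crossing, oscillator 2 is in resonance with oscillator 3, however weakly the two are linked.

*Necessity.—* Ordinary perturbation theory fails near the locking edge $m=1$. The following estimate is uniform there.

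**Lemma.** Let

$$\dot\varphi_1=ag(x)+u_1(t),\qquad\dot\varphi_2=\Delta-af(x)+u_2(t),\tag{7}$$

with $|u_j|\le sa$ and $0<s\le1$. Suppose $x$ drifts upward. Then Eq. (5), with $\Delta/a$ replaced by $\Delta/a+2s$, has a solution $m\in(0,1)$. Every limit point of $\varphi_2(t)/t$ lies within $Ca\sqrt s$ of the value (6) at this $m$.

*Proof.* Rescale time so that $a=1$. Then

$$\dot\xi=I(t)+R(1-\cos\xi),\qquad I_+-4s\le I(t)\le I_+:=\Delta-d-R+2s .$$

Repeated upward passage through $\xi=0$ requires $I_+>0$, which is the existence of $m$. Take time averages along a sequence of times on which they all converge.

A constant input $I\ge0$ produces the beat frequency $\Omega(I)=\sqrt{I(I+2R)}$. This function is concave and vanishes at zero. Comparison with constant inputs therefore gives

$$|\langle\dot\xi\rangle-\Omega(I_+)|\le\Omega(4s)=O(\sqrt s).$$

Averaging the equation for $\xi$ then yields $\langle\cos\xi\rangle=m+O(\sqrt s)$.

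Next put $L=I_++s$ and $N=L+R(1-\cos\xi)$. We have

$$\frac{d}{dt}\ln N=R\sin\xi+\frac{R\sin\xi}{N}\,(I-L).$$

The left side has zero mean. Also $|I-L|\le5s$ and

$$\frac{R|\sin\xi|}{N}\le\frac{R}{\sqrt{L(L+2R)}}\le\sqrt{\frac R{2s}} .$$

Thus $\langle\sin\xi\rangle=O(\sqrt s)$. Substituting these three averages into $\langle\dot\varphi_2\rangle=\langle\dot\xi\rangle+\langle g\rangle+\langle u_1\rangle$ proves the claim. ∎

Now consider a weak winner with $x$ increasing. The Lemma applies with $s=C\varepsilon$. Since $y$ is bounded and $|\dot\varphi_3|\le C\varepsilon a$, all limit points of $\varphi_2/t$ are $O(\varepsilon a)$. Equation (6) then gives

$$|R/m-S|\le C\sqrt\varepsilon .\tag{8}$$

For small $\varepsilon$ there are three cases.

- If $S<R$, Eq. (8) is impossible, because $R/m>R$.
- If $S=R$, Appendix A excludes a weak winner.
- If $S>R$, Eqs. (5) and (8) give $\Delta/a=2(1+q_2^2)/S+O(\sqrt\varepsilon)>0$. Hence (W) holds and $a/D_*=1+O(\sqrt\varepsilon)$.

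This proves part 1 of Theorem 1.

*Sufficiency.—* Assume (W). By reflection and a rescaling of time, take $S>R$ and $\Delta=1$. For $a$ near $D_*$ the velocity $v(x)=\Delta-a(f+g)(x)$ is positive. Define

$$W(x)=\int_0^x\frac{\Delta-af(x')-\nu}{v(x')}\,dx',\qquad Z=1-W' .$$

The function $W$ is $2\pi$-periodic, by the definition of $\nu$. For the driven pair (7), the corrected phase $\Theta=\varphi_2-W(x)$ satisfies exactly

$$\dot\Theta=\nu+Z(x)u_2+W'(x)u_1 .\tag{9}$$

In the chain, $\psi=\Theta-\varphi_3=y-W(x)$ therefore obeys

$$\dot\psi=\nu-b\big[Z(x)f(\psi+W(x))+g(\psi+W(x))\big].$$

For small $\varepsilon$ we have $\dot x=v+O(b)>0$, so the strong link drifts at the rate $\Omega+O(b)$. One turn of $x$ defines an increasing circle map of $\psi$, with displacement $2\pi\nu/\Omega+O(b)$.

If the displacement has a zero, its $2\pi$-translates confine $\psi$, and every solution is a weak winner. If it has no zero, $\psi$ is unbounded for every solution.

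Because $\nu'\ne0$, a zero requires $a-D_*=O(b)$. For large $C$, the displacement at $\psi=0$ has opposite signs at $a=D_*\pm Cb$. It therefore vanishes at some intermediate $a$. Together with the third case above, this proves part 2.

For part 3, write $a=D_*+b\mu$ with $\mu$ bounded. The displacement is

$$\frac{2\pi b}{\Omega_*}\big[\nu'\mu-F(\psi)-G(\psi)\big]+O(b^2),$$

and this expansion may be differentiated in $\psi$. With averages taken over the isolated pair at $a=D_*$,

$$\begin{aligned}F(\psi)&=\langle Zf(\psi+W)\rangle=q_2\langle Z\rangle+\mathrm{Im}(\gamma_fe^{i\psi}),&\gamma_f&=(1-iq_2)\langle Ze^{iW}\rangle,\\G(\psi)&=\langle g(\psi+W)\rangle=-q_1+\mathrm{Im}(\gamma_ge^{i\psi}),&\gamma_g&=(1+iq_1)\langle e^{iW}\rangle.\end{aligned}\tag{10}$$

We call the shears *regular* if $\mathrm{Im}(\gamma_f\bar\gamma_g)\neq0$. Negative shears are called regular if their reflection is.

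For regular shears $\gamma_f+\gamma_g\ne0$. Take $\mu$ in a compact subinterval of

$$|\nu'\mu-q_2\langle Z\rangle+q_1|<|\gamma_f+\gamma_g| .$$

For small $b$ the circle map then has exactly two fixed points, one attracting and one repelling. This proves part 3. ∎

## IV. Implication for networks

Call an oscillator *type 1* or *type 2* according to whether its parameters are $(\omega_1,q_1)$ or $(\omega_2,q_2)$. Let $\mathcal G$ be any finite connected bipartite graph with at least one link, with type-1 nodes $j$ and type-2 nodes $k$.

Give the links of $\mathcal G$ the weak strengths $bw_{jk}>0$, with $\sum_kw_{jk}=1$ for each $j$. For example, $w_{jk}=1/\deg j$ will do. Attach to each node $k$ its own additional type-1 partner through a strong link $a_k$.

Every link of this network bridges the same detuning and the same pair of shears. When $\mathcal G$ is a single link, we recover the chain.

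**Theorem 3.**

1. Assume (W) and regular shears. There are constants $\mu_k$ with the following property. For all small $b/D_*$ and $a_k=D_*+b\mu_k$, there is a nonempty open set of initial conditions for which every weak link is locked and every strong link drifts. This remains true under arbitrary perturbations $|e_j(t)|\le cb$ in Eq. (2). In particular, it holds for Eq. (1) when $|\Delta|\le c\,b/D_*$.
2. Assume that (W) fails and $q_1q_2\ne1$. In any network of the two types, let oscillators 1, 2, 3 have types 1, 2, 1. Suppose that all links meeting them, other than link 1–2, have total strength at most $cD_{12}$. Then link 1–2 cannot drift while $\theta_2-\theta_3$ stays bounded. This holds in the phase model. It also holds for Eq. (1) if $\bar D\le c$ and initially all $|r_j-1|\le1/2$.

*Proof.* For part 2, absorb all other links and the errors $e_j$ into $u_1$, $u_2$ and $\dot\varphi_3$. The derivation of Eq. (8) is unchanged, and the case $S=R$ is excluded by hypothesis.

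For part 1, normalize as in Sec. III. Let $x_k$ be the phase difference across the strong link at $k$. Then $\dot x_k=v(x_k)+O(b)>0$, so all strong links drift.

Define $\Theta_k$ as in Eq. (9) and put $\psi_{jk}=\Theta_k-\varphi_j$. With $e=\sup_{j,t}|e_j|$, and up to terms $O(b^2+e)$,

$$\dot\varphi_j=b\sum_kw_{jk}\,g(\psi_{jk}+W(x_k)),$$

$$\dot\Theta_k=b\nu'\mu_k-b\sum_jw_{jk}\,Z(x_k)f(\psi_{jk}+W(x_k)).$$

Each summand contains only one fast variable $x_k$, so resonances between different strong pairs do not enter at this order. Let $p(x,\psi)$ be a summand minus its time average. The function

$$\chi(x,\psi)=\int_0^x \frac{p(x',\psi)}{v(x')}\,dx'$$

is periodic in both arguments, and $\frac d{dt}\chi(x_k,\psi_{jk})=p+O(b)$. We subtract the corresponding terms $b\chi$ from $\varphi_j$ and $\Theta_k$. This is an invertible change of variables of size $O(b)$. In the slow time $\tau=bt$ it gives

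$$\frac{d\varphi_j}{d\tau}=\sum_kw_{jk}G(\psi_{jk}),\qquad\frac{d\Theta_k}{d\tau}=\nu'\mu_k-\sum_jw_{jk}F(\psi_{jk}),\tag{11}$$

with remainder $O(b+e/b)$.

Regularity says that $\gamma_f$ and $\gamma_g$ are linearly independent over the reals. Hence there is a $\psi_*$ with $F'(\psi_*)>0$ and $G'(\psi_*)>0$. Choose

$$\nu'\mu_k=G(\psi_*)+F(\psi_*)\sum_jw_{jk}.$$

Then Eq. (11) has a solution in which all $\psi_{jk}=\psi_*$ and all phases advance at the rate $G(\psi_*)$.

Put $\delta_{jk}=\psi_{jk}-\psi_*$ and $\mathcal E=\sum w_{jk}\delta_{jk}^2$. The linearized flow gives

$$\frac{d\mathcal E}{d\tau}=-2G'(\psi_*)\sum_j\Big(\sum_kw_{jk}\delta_{jk}\Big)^2-2F'(\psi_*)\sum_k\Big(\sum_jw_{jk}\delta_{jk}\Big)^2 .$$

Up to sign, the inner sums are the entries of the weighted Laplacian of $\mathcal G$ applied to the phase deviations. Since $\mathcal G$ is connected, the right side is at most $-c\mathcal E$. The full system therefore satisfies

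$$\frac{d\mathcal E}{d\tau}\le-c\mathcal E+C\sqrt{\mathcal E}\,\big(\mathcal E+b+e/b\big).$$

A small sublevel set of $\mathcal E$ is thus forward invariant once $b$ and $e/b$ are small. On it every weak link is locked.

For Eq. (1), in the original units, $e=O(\Delta^2)$. This is a small multiple of $b$ when $|\Delta|\le c\,b/D_*$. ∎

## V. Discussion and Conclusion

At large coupling ratios, a weak link wins when the strong link pushes the middle oscillator through the natural frequency of the outer ones without locking it. For the Stuart–Landau phase model this happens exactly under (W). The result supplies, in this regime, the necessary condition sought in Ref. [2], and it corrects the covariance criterion proposed there. The locked cluster can be arbitrarily large, and its links can be arbitrarily weak compared with those that drift.

The existence argument does not depend on sinusoidal coupling. Let $f$ and $g$ in Eq. (3) be any smooth periodic functions such that $f+g$ has a unique maximum, at $x_*$. As $\Delta$ decreases to the locking edge, the pair spends almost all its time near $x_*$, so $\nu\to ag(x_*)$. As $\Delta\to\infty$, we have $\nu\to\infty$. If $g(x_*)<0$, then $\nu$ changes sign, and the circle-map argument gives a weak winner at some $\Delta$ for every small $\varepsilon$. This condition can be checked on a single pair.

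Three limits remain. For nonzero shear, necessity is proved only above a shear-dependent coupling ratio, and we do not know whether (W) is necessary at all ratios. The robust statements exclude a null set of shears, which may be empty. Chaotic oscillators, also simulated in Ref. [2], are not covered.

## Appendix A: The threshold $q_1q_2=1$

We must exclude an upward-drifting weak winner when $S=R$. In this case

$$0<\alpha<1,\qquad \sigma=1/R,\qquad\sigma^2=\alpha(1-\alpha),\qquad g(x_*)=0 .$$

Put $\eta=y-x_*$, $A(u)=1-\cos u$ and $B(u)=\alpha A(u)-\sigma\sin u$. Rescaling time by $R$ and using Eq. (4), we obtain

$$\dot\xi=X:=\delta+aA(\xi)+bB(\eta),\qquad\dot\eta=Y:=\delta+bA(\eta)+aB(\xi),$$

where $\delta=[\Delta-(a+b)f(x_*)]/R$. Note that $|B-\alpha|\le\sqrt\alpha$ and $|B'|\le\sqrt\alpha$.

A weak winner is a bounded orbit on the cylinder with $\xi$ taken modulo $2\pi$ and $\eta\in\mathbb R$. Time averaging and ergodic decomposition give an ergodic invariant measure under which $X$ has positive mean. Almost every point of this measure is recurrent. By the Poincaré–Bendixson theorem there is thus a periodic orbit $\Gamma$ that winds once around the cylinder in the positive direction.

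This orbit crosses $\xi=0$ with $X\ge0$, so $\delta\ge-b(\alpha+\sqrt\alpha)$. Consequently

$$\delta+(1+\alpha)b>0,\qquad X\ge aA(\xi)-2b\ \text{ everywhere}.\tag{A1}$$

We now use a variant of the Bendixson–Dulac argument. Let $\lambda_0=(1+\alpha)/\alpha$. Choose a smooth periodic function $\lambda(\xi)\in[0,\lambda_0]$ that equals $\lambda_0$ near $\xi=0$ and has mean $\bar\lambda<\alpha$. Set $k=(\alpha-\bar\lambda)/(\lambda_0-\bar\lambda)>0$. Then

$$\sigma h'=\lambda+k(\lambda_0-\lambda)-\alpha$$

defines a periodic function $h(\xi)$. Consider the one-form

$$\varpi=\rho\,\big[(\lambda X-Y)\,d\xi+X\,d\eta\big],\qquad\rho=e^{\eta/\sigma+h(\xi)} .$$

Its exterior derivative is $d\varpi=(\rho/\sigma)K\,d\xi\wedge d\eta$, where

$$K=(\sigma h'-\lambda)X+Y+\sigma a\sin\xi+\sigma b\sin\eta-\lambda\sigma bB'(\eta).$$

Two identities simplify this expression. The second uses $\sigma^2=\alpha(1-\alpha)$:

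$$Y+\sigma a\sin\xi=\alpha X+(1-\alpha)\delta+b\,(A-\alpha B)(\eta),$$

$$(A-\alpha B)(\eta)+\sigma\sin\eta=1-\alpha^2+\lambda_0\sigma B'(\eta).$$

They give

$$K=(1-\alpha)\big[\delta+(1+\alpha)b\big]+(\lambda_0-\lambda)\big[kX+\sigma bB'(\eta)\big].$$

The first term is positive by (A1). Wherever $\lambda<\lambda_0$, the quantity $A(\xi)$ exceeds a fixed $A_0>0$. There the last bracket is at least $k(aA_0-2b)-b$, which is positive for small $\varepsilon$. Hence $K>0$ everywhere.

Apply Stokes' theorem to the part of the cylinder below $\Gamma$. There is no contribution from $\eta\to-\infty$, because $\rho$ decays exponentially. We find

$$0<\iint d\varpi=-\oint_\Gamma\varpi=-\oint_\Gamma\rho\lambda X^2\,dt\le0,$$

a contradiction. ∎

## Appendix B: Almost all shears are regular

The function $\mathrm{Im}(\gamma_f\bar\gamma_g)$ is real analytic on the connected region $q_1q_2>1$, $q_1>0$. Its zero set is therefore closed and of measure zero, provided the function does not vanish identically.

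Take $q_1=q_2=q\to\infty$ and scale time so that $D_*=1$. Then $\Delta=q+1/q$ and $v=\Delta-2\sin x$. It follows that

$$W'=\cos x+O(q^{-1}),\qquad\frac{\Omega_*}{v}=1+\frac2q\sin x+O(q^{-2}).$$

Time averages are averages over $x$ with weight $\Omega_*/v$. Both $W'e^{iW}$ and $\sin x\cos x\,e^{i\sin x}$ integrate to zero over a period. Hence $\langle W'e^{iW}\rangle=O(q^{-2})$, and

$$\langle Ze^{iW}\rangle=\langle e^{iW}\rangle+O(q^{-2}).$$

Moreover, $\langle e^{iW}\rangle$ tends to the Bessel value $J_0(1)\ne0$. Thus

$$\mathrm{Im}(\gamma_f\bar\gamma_g)=-2q\,|\langle e^{iW}\rangle|^2+O(1),$$

which is nonzero for large $q$. ∎

## Appendix C: No weak winner without shear

Let $q_1=q_2=0$ and $a>b$. With $\xi=x-\pi/2$ and $\eta=y-\pi/2$,

$$\dot\xi=h-a\cos\xi,\qquad\dot\eta=h-b\cos\eta,\qquad h=\Delta-a\cos\xi-b\cos\eta .$$

If $\Delta<2a-b$, then $\dot\xi<0$ at $\xi=0$, so $x$ cannot drift upward.

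Otherwise, put

$$h_0(\lambda)=\Delta-(a-b)\frac{1-\lambda}{1+\lambda}.$$

The function $(1-\lambda)h_0(\lambda)-(\lambda a-b)$ is positive at $\lambda=0$ and negative at $\lambda=1$. Fix a zero $\lambda\in(0,1)$.

Let $U=\tan(\xi/2)$ and $V=\tan(\eta/2)$. They satisfy

$$2\dot U=h-a+(h+a)U^2,\qquad 2\dot V=h-b+(h+b)V^2 .$$

On the curve $U=\lambda V$, these equations give

$$2(\dot U-\lambda\dot V)=(1-\lambda)\big[(h-h_0)(1-\lambda V^2)-(a+b)\big].$$

Along this curve $h$ increases strictly with $V^2$, and $h=h_0$ at $\lambda V^2=1$. The right side is therefore negative. After division by $1+U^2$, it remains negative in the limit $V\to\infty$.

The lifts of the curve are graphs $\xi=M(\eta)+2\pi n$ with $M(\eta)-\eta$ bounded. We have shown that each is crossed only toward smaller $\xi$. Hence $x-y$ is bounded above, and $x$ cannot drift upward while $y$ stays bounded. Reflection excludes downward drift. ∎

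## Appendix D: Every ratio at large shear

Let $q_1=q_2=q$ and $\Delta=aq+\delta$. In the time $\tau=qt$, Eq. (3) becomes

$$x'=H_y+P/q,\qquad y'=-H_x+Q/q,$$

where

$$H=(a-b)y+b\sin y-a\sin x,$$

$$P=\delta-2a\sin x-b\sin y,\qquad Q=\delta-a\sin x-2b\sin y .$$

Consider an orbit $H=E$ of the limiting Hamiltonian flow that closes after one positive turn of $x$, with period $T$. Near it the return map is $E\mapsto E+\mathcal M(E)/q+O(q^{-2})$, in $C^1$. Here $\mathcal M=\oint(Q\,dx-P\,dy)$ is the Pontryagin–Melnikov function [13].

The parameter $\delta$ enters $\mathcal M$ only through the term $2\pi\delta$, so we can choose it to make $\mathcal M(E)=0$. The divergence theorem gives

$$\mathcal M'(E)=-2\oint(a\cos x+b\cos y)\,d\tau=-2\big[2\pi-(a-b)T\big].$$

If $2\pi/T>a-b$, the implicit function theorem yields an exponentially stable weak-winner orbit for all large $q$. It remains to find an orbit whose mean speed in $x$ exceeds $a-b$.

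The function $H$ is proper on the cylinder. Hence almost every orbit of the limiting flow is closed there, with winding number $0$ or $\pm1$. On the torus this flow preserves area, and the area average of $x'=a-b+b\cos y$ is $a-b$.

Suppose no closed orbit has mean speed above $a-b$. Then almost every orbit has mean speed exactly $a-b$, so $\cos y$ has zero mean along it. We rule this out in two cases.

If $b\ge a/2$, the flow has equilibria. Closed orbits passing near one have either winding number zero or arbitrarily long period. Their mean speed cannot be $a-b$.

If $b<a/2$, put $\beta=b/(a-b)<1$. For every $n\ge1$, the function $\cos y$ must be orthogonal on the torus to the invariant function $e^{inH/(a-b)}$. Evaluating this integral gives

$$J_0\big(n(1+\beta)\big)\,J_n(n\beta)=0 .$$

The Bessel function $J_n$ has no zero in $(0,n]$ [14], so the first factor must vanish for every $n$. The asymptotic formula $J_0(z)=\sqrt{2/(\pi z)}\,[\cos(z-\pi/4)+o(1)]$ then forces

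$$\cos\big(n(1+\beta)-\pi/4\big)\to0 .$$

This requires $1+\beta$ to be a multiple of $\pi$, which is impossible since $1<1+\beta<2$. ∎
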